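# Quasi-periodic onset of robust chaos in the generalized parametrically driven nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have indicated that standing waves of the generalized parametrically driven damped nonlinear Schrödinger equation become chaotic through a quasi-periodic stage. We prove, without numerical input, that the equation has such a route. On an interval with Neumann conditions, and for an open set of coefficients, increasing the forcing alone leads from a stable periodic pattern to attracting two-frequency tori and then to a chaotic attractor. Quasi-periodic attractors occupy all but an arbitrarily small fraction of the range between the two thresholds, whose positions obey an explicit ratio law. The chaos is robust: for an open set of parameters, every solution in an open set of initial data has a positive largest Lyapunov exponent. The proof rests on an exact standing wave with a quadruple zero eigenvalue.

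## 1. Introduction

Periodic modulation of a parameter excites standing waves in fluid layers, pendulum chains, magnets and optical cavities. Under stronger driving these waves oscillate and eventually become irregular. One way for this to happen, going back to Ruelle and Takens [1], is through the appearance of incommensurate frequencies. Clerc and Verschueren [2] found such a scenario numerically for one-dimensional patterns.

Near the 2:1 resonance, these media are described by the parametrically driven damped nonlinear Schrödinger (PDDNLS) equation, whose periodic, quasi-periodic and chaotic solitons have been charted numerically [3]. Cabanas *et al.* [4] simulated a generalized PDDNLS equation with nonlinear forcing terms. From power spectra and Lyapunov exponents they concluded that its standing waves reach chaos by way of quasi-periodicity. Rigorous results concern other equations and chaotic sets that need not attract. They include horseshoes for a directly driven Schrödinger equation, under genericity assumptions [5], and space-time chaos in Ginzburg–Landau equations [6]. We know of no proof of the route reported in [4].

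Here we prove that the equation of [4] passes through stationary, periodic, quasi-periodic and chaotic attractors. The result also settles points that finite simulations cannot. The two frequencies are truly incommensurate for most values of the forcing, and the chaotic attractor has no periodic windows. The nonlinear coefficients are treated as free parameters, as in [4], but their values differ from those simulated there, and our pattern spans half a wavelength.

Several ideas come from earlier work. Lorenz-type systems are known normal forms for symmetric bifurcations of codimension three [7] and for quasi-reversible instabilities [8]. Ovsyannikov and Turaev [9] proved that one such system has a Lorenz attractor, and Turaev and Shilnikov [10] showed that this kind of chaos survives periodic perturbation. The new ingredients are an exact degenerate standing wave, the reduction of the partial differential equation near it, and the analysis of the tori that precede chaos.

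Section 2 presents the model, its reduction and the dynamical indicators. Section 3 states and proves the main theorem, and Section 4 concludes.

## 2. The generalized PDDNLS equation and its reduction near a standing wave

We consider

$$
\begin{aligned}
\psi_\tau={}&-i\nu\psi-i|\psi|^2\psi-i\psi_{XX}-\mu\psi+\gamma\bar\psi\\
&+\gamma\left(\alpha\bar\psi|\psi|^2+\delta\psi^3+b\bar\psi|\psi|^4+\beta\psi^3|\psi|^2\right)+ia|\psi|^4\psi
\end{aligned}\tag{1}
$$

on $0<X<\pi$, with $\psi_X=0$ at both ends. Here $\nu$ is the detuning, $\mu>0$ the damping and $\gamma$ the forcing. This is the model simulated in [4]. The term with $\alpha$ is missing from the list of corrections displayed there, but it is fixed by that paper's equation for the uniform states.

Any other interval reduces to this one by rescaling $\psi$, $X$, $\tau$ and the coefficients. We denote the eight parameters by $\mathbf P$. Since $H^1(0,\pi)$ is an algebra, (1) defines a local flow on it that is smooth in the data and in $\mathbf P$. The flow commutes with the reflection $\psi(X)\mapsto-\psi(\pi-X)$, which fixes $\cos jX$ for odd $j$ and reverses it for even $j$.

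For $\gamma>\mu$, put

$$\sigma=\sqrt{\gamma^2-\mu^2},\qquad \gamma e^{-2i\chi}=\mu+i\sigma,\qquad \psi=e^{i\chi}(p+iq),\qquad r=p^2+q^2 .$$

With $L_j=\partial_X^2+j^2$, Eq. (1) becomes

$$
\begin{aligned}
\dot p&=L_2q+V,& V&=(e_2+G)q+f\,(\mu p+\sigma q),\\
\dot q&=-L_1p+W,& W&=-(e_1+G)p-2\mu q+f\,(\sigma p-\mu q),
\end{aligned}\tag{2}
$$

where

$$G=g_1r+g_2r^2+w\,q(\mu p+\sigma q),\qquad w=-4(\delta+\beta r),\qquad f=f_1r+f_2r^2,$$

$$e_1=\nu-\sigma-1,\quad e_2=\nu+\sigma-4,\quad g_1=1+2\sigma\delta,\quad g_2=2\sigma\beta-a,\quad f_1=\alpha+\delta,\quad f_2=b+\beta .$$

We call the set $e_i=g_i=f_i=0$ the *degenerate family*. On it $\sigma=3/2$ and $\delta=-1/3$, and $(p,q)=(U,0)$ with $U=A\cos X$ is a stationary solution for every $A$. The linearization about this solution is

$$\mathcal A(p,q)=(L_2q,\,-L_1p-2\mu hq),\qquad h=1+\tfrac12wU^2=1-2\delta U^2-2\beta U^4 .$$

The wave therefore creates a damping that depends on position. Let $\langle\cdot\rangle$ be the spatial mean. The first two modes feel the dampings $d_j=2\langle h\cos^2jX\rangle$, namely

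$$d_1=1-\tfrac32\delta A^2-\tfrac54\beta A^4,\qquad d_2=1-\delta A^2-\tfrac78\beta A^4. \tag{3}$$

Both vanish when $\delta A^2=-6$ and $\beta A^4=8$. This selects the *central point*

$$\nu=\tfrac52,\quad \gamma^2=\tfrac94+\mu^2,\quad \alpha=-\delta=\tfrac13,\quad \beta=-b=\beta_0=\tfrac2{81},\quad a=\tfrac2{27},\quad A=A_0=3\sqrt2, \tag{4}$$

at which $h=1-2\cos2X-2\cos4X$.

**Lemma 1.** *At the central point, for small $\mu>0$, the phase space is the direct sum of two $\mathcal A$-invariant subspaces. The first is four-dimensional and carries two nilpotent Jordan blocks of size two. On the second, $\|e^{\tau\mathcal A}\|\le Ce^{-\mu\tau/2}$ for $\tau\geq 0$.*

*Proof.* We have $h\cos X=-2\cos3X-\cos5X$ and $h\cos2X=-1-\cos4X-\cos6X$. Hence, with $\varphi=-2\mu L_1^{-1}(h\cos2X)$, the vectors

$$v_1=(\cos X,0),\qquad v_2=\tfrac13\left(-2\mu L_1^{-1}(h\cos X),\ \cos X\right),$$

$$v_3=(\varphi,\cos2X),\qquad v_4=\left(-L_1^{-1}(\cos2X+2\mu hL_2^{-1}\varphi),\ L_2^{-1}\varphi\right)$$

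are well defined. They satisfy $\mathcal Av_1=\mathcal Av_3=0$, $\mathcal Av_2=v_1$ and $\mathcal Av_4=v_3$.

Write $\mathcal A=\mathcal A_0-2\mu\mathcal B$ with $\mathcal B(p,q)=(0,hq)$. On the modes $j=1,2$, the operator $\mathcal A_0$ is nilpotent. On the other modes it has the simple eigenvalues $\pm i\sqrt{(j^2-1)(j^2-4)}$. There it is skew-adjoint for the squared norm $\sum(|j^2-1|p_j^2+|j^2-4|q_j^2)$ of the cosine coefficients, which is equivalent to that of $H^1$.

Let $E_\lambda$ be the spectral projections of $\mathcal A_0$, and let $\mathcal B_d=\sum E_\lambda\mathcal BE_\lambda$. For $j\ne1,2$, the mean of $h$ with weight $\cos^2jX$ is 1. Hence $\mathcal B_d=\frac12$ on the range of $1-E_0$.

Distinct eigenvalues differ by at least 2, and $\mathcal B$ couples only modes with $|j-j'|\le4$. So $[\mathcal A_0,\mathcal K]=\mathcal B-\mathcal B_d$ has a bounded banded solution $\mathcal K$, and

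$$(1+2\mu\mathcal K)^{-1}\mathcal A\,(1+2\mu\mathcal K)=\mathcal A_0-2\mu\mathcal B_d+O(\mu^2)$$

with a bounded remainder. The Riesz projection of this operator for $|\lambda|<1$ is $E_0+O(\mu^2)$, so it has rank four. On its kernel $\|E_0v\|\le C\mu^2\|v\|$. Therefore $\|(1-E_0)v\|$ decays there at a rate of at least $\mu-O(\mu^2)$. ∎

### 2.1. The weakly nonlinear analysis

Fix a small $\mu$. Below, "smooth" refers to a fixed and sufficiently high finite order. By Lemma 1 and the center manifold theorem [11], Eq. (1) has a smooth, symmetric, four-dimensional center manifold for $\mathbf P$ near (4). It attracts nearby solutions exponentially, so attractors on it are attractors in $H^1$.

Let subscripts 1 and 2 on $p,q,V,W$ denote cosine coefficients, and set $x=p_1-A_0$ and $y=q_2$. In the coordinates $(x,\dot x,y,\dot y)$, the reduced equations read

$$\ddot x=F,\qquad \ddot y=H,$$

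where $F$ is even and $H$ is odd in $(y,\dot y)$.

The Taylor coefficients of $F$ and $H$ are found recursively, and the only operator inverted is $\mathcal A$ on the complement of its generalized kernel. That inverse is regular at $\mu=0$. The coefficients are therefore smooth in $\mu$ down to $\mu=0$, and the symbols $O(\mu)$ and $O(\mu^2)$ below refer to them.

Give $x$, $\dot x$, $y$, $\dot y$ and $\beta-\beta_0$ the weights $1$, $2$, $\frac32$, $\frac52$ and $1$.

**Lemma 2.** *(i) At the central point, up to terms of higher weight,*

$$F=-c_1x\dot x+c_0y^2,\qquad H=c_3\dot xy-c_2x\dot y,$$

$$(c_0,c_1,c_2,c_3)=A_0^{-1}(9,\,-44\mu,\,-32\mu,\,28\mu)+O(\mu^2). \tag{5}$$

*(ii) Let $f_2=0$, and let $J=(F,F_x,F_{xx},H_y,H_{xy},F_{\dot x},H_{\dot y})$ be evaluated at $(x,0,0,0)$. Then $(e_1,e_2,g_1,g_2,f_1,x,\beta)\mapsto J$ is a local diffeomorphism that vanishes at the central point. The inverse of its derivative there is $O(1/\mu)$.*

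*(iii) At the central point, if $\gamma$ alone is varied, then $\partial_\sigma F=0$ and $\partial_\sigma H_y=6+O(\mu)$.*

*Proof.* Put $A=A_0+x$. On the degenerate family, each $(U,0)$ is an equilibrium and has the null vector $v_3$, formed with the corresponding $h$. Hence

$$F(x,0,0,0)=H_y(x,0,0,0)=0\quad\text{on the degenerate family.} \tag{6}$$

By (6) and Lemma 1, on this family $F$ has weight at least 3 and $H$ has weight at least $\frac72$. So each time derivative raises the weight by at least one.

Let a tilde denote the part of a function in the modes $j\ne1,2$. Equation (2) gives the exact identities

$$3q_1=\dot x-V_1,\quad 3p_2=\dot y-W_2,\quad \tilde q=L_2^{-1}(\dot{\tilde p}-\tilde V),\quad \tilde p=L_1^{-1}(\tilde W-\dot{\tilde q}), \tag{7}$$

$$F=3W_1+\dot V_1,\qquad H=3V_2+\dot W_2. \tag{8}$$

(i) On the degenerate family, $q$ and $p-U$ have weight at least $\frac32$. Up to terms of weight at least $\frac92$,

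$$V=\mu wUq^2,\qquad W=-2\mu hq-\sigma wUq^2+O(\mu)(p-U)q,$$

with $w$ evaluated at $r=U^2$. By (7), $\tilde q$ has weight at least $\frac52$, and $p-U=O(\mu)$ in weights below $\frac52$. Using (7) again,

$$q=y\cos2X+\tfrac13\dot x\cos X+q',$$

where $q'$ has weight at least $\frac52$ and is $O(\mu)$ through weight 3. At the central point, $2\langle wU\cos X\cos^22X\rangle=2(d_2-1)/A_0=-2/A_0$. Modulo $O(\mu^2)$ and higher weights, it follows that

$$W_1=-\tfrac23\mu d_1\dot x+\frac{3}{A_0}y^2,\qquad W_2=-2\mu d_2y,\qquad V_2=-\frac{4\mu}{3A_0}\dot xy, \tag{9}$$

while $\dot V_1$ has weight at least 4. To first order, (3) gives

$$d_1=-22\frac{x}{A_0}-10\frac{\beta-\beta_0}{\beta_0},\qquad d_2=-16\frac{x}{A_0}-7\frac{\beta-\beta_0}{\beta_0}. \tag{10}$$

Inserting (9) and (10) in (8) proves (i).

(ii) Set $\mu=0$. On the degenerate family we then have $V=\sigma wq^3$ and $W=-\sigma wpq^2$. Evaluating (8) at $\dot x=\dot y=0$, to first order in $y$ and in $e_i,g_i,f_1$, gives

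$$
\begin{aligned}
F&=-3\left[e_1A+\tfrac34\left(g_1-\tfrac32f_1\right)A^3+\tfrac58g_2A^5\right],\\
H_y&=3\left[e_2+\tfrac12\left(g_1+\tfrac32f_1\right)A^2+\tfrac7{16}g_2A^4\right]+\Theta(A)F .
\end{aligned}\tag{11}
$$

The smooth factor $\Theta$ comes from differentiating the term $\dot xy$ of $W_2$, and its value is not needed.

The Wronskian of $A,A^3,A^5$ is nonzero, so $e_1$, $g_1-\frac32f_1$ and $g_2$ control $F,F_x,F_{xx}$. Then $e_2$ and $g_1+\frac32f_1$ control $H_y,H_{xy}$. This $5\times5$ block remains invertible for small $\mu$.

By (6), these five quantities have zero derivatives in $x$ and $\beta$. By (9), $(F_{\dot x},H_{\dot y})=-2\mu(d_1,d_2)+O(\mu^2)$ on the degenerate family. The matrix in (10) is invertible because $22\cdot7\neq10\cdot16$. This proves (ii).

(iii) The derivative of $(e_1,e_2,g_1,g_2)$ with respect to $\sigma$ is $(-1,1,2\delta,2\beta)$. For $f=0$, equilibria $(p,0)$ solve $(L_1+e_1+g_1p^2+g_2p^4)p=0$. By the implicit function theorem, those with $p_1=A_0$ exist along a curve $\nu(\sigma)$. Projecting on $\cos X$ gives $d\nu/d\sigma=d_1=0$. Since $F(0)$ vanishes on this curve, $\partial_\sigma F=0$. Finally, (11) gives $\partial_\sigma H_y=3(1-6+7)+O(\mu)$. ∎

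We next look for a point $\mathbf P_*$ at which a symmetric equilibrium has eigenvalues $\pm i\omega$ in $(x,\dot x)$ and a double zero in $(y,\dot y)$. Near such a point, the standard normal form [12] is

$$\dot\rho=\rho\,\Phi(\rho,\xi,\xi_1),\qquad \dot\vartheta=\omega+\dots,\qquad \dot\xi=\xi_1,\qquad \dot\xi_1=\Psi(\rho,\xi,\xi_1). \tag{12}$$

It holds up to a remainder of any prescribed order in $(\sqrt\rho\,e^{i\vartheta},\xi,\xi_1)$. The function $\Phi$ is even and $\Psi$ is odd in $(\xi,\xi_1)$, and both depend smoothly on $\mathbf P$. At $\mathbf P_*$ we write

$$\Phi(\rho,\xi,0)=-\ell\rho+m\xi^2+\dots,\qquad \Psi(\rho,\xi,0)=n\rho\xi+K\xi^3+\dots,\qquad \kappa=\frac{nm}{\ell K}.$$

If $\ell\ne0$, let $\rho_0(\mathbf P)$ be the small root, of either sign, of $\Phi(\rho,0,0)=0$. At $(\rho_0,0,0)$ define

$$\Gamma=-\rho_0\Phi_\rho,\qquad \Sigma=\Psi_\xi,\qquad D=-\Psi_{\xi_1}.$$

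These are the relaxation rate of the symmetric oscillation, and the linear growth and damping coefficients of the mode that breaks the symmetry.

**Lemma 3.** *For any $\kappa_0\in(0,\frac14)$ there is such a point $\mathbf P_*$ with $\ell>0$, $K<0$ and $\kappa$ arbitrarily close to $\kappa_0$. At this point the differentials of $\Gamma,\Sigma,D$ are independent, and $\partial\Sigma/\partial\gamma>0$.*

*Proof.* Let $k$ and $s$ be constants and let $\varepsilon>0$ be small. By Lemma 2(ii), we can choose the parameters and a base point $x_b$ so that

$$J=(\varepsilon^3u_1,\ -\varepsilon^2,\ 2\varepsilon k,\ \varepsilon^2u_2,\ \varepsilon s,\ 0,\ -\varepsilon u_3).$$

Replace $x$ by $x_b+\varepsilon x$, $y$ by $\varepsilon^{3/2}c_0^{-1/2}y$, and $\tau$ by $t/\varepsilon$. Lemma 2(i) gives

$$
\begin{aligned}
\ddot x&=u_1-x+kx^2-c_1x\dot x+y^2+O(\varepsilon),\\
\ddot y&=(u_2+sx+c_3\dot x)y-(u_3+c_2x)\dot y+O(\varepsilon).
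\end{aligned}\tag{13}
$$

The remainders are small, together with their derivatives, on bounded sets. For $\varepsilon=0$ and $u=0$, the origin has eigenvalues $\pm i,0,0$.

We compute the normal form there. Put $\zeta=\sqrt{2\rho}\cos\vartheta$, let a prime denote $\partial_\vartheta$, and let a bar denote the mean over $\vartheta$. Terms containing $\xi_1$ do not affect $\ell,m,n,K$ and are omitted. The quadratic terms are removed by $x=\zeta+x_2$ and $y=\xi+y_2$, with

$$x_2=k\rho+\xi^2-\tfrac13\left[k(\zeta^2-\rho)-c_1\zeta\zeta'\right],\qquad y_2=-(s\zeta+c_3\zeta')\xi .$$

The resonant cubic terms are

$$\dot\rho=\overline{\zeta'\left[2k\zeta x_2-c_1(\zeta x_2)'+2\xi y_2\right]},\qquad \dot\xi_1=\overline{sx_2\xi+(s\zeta+c_3\zeta')y_2-c_2\zeta y_2'} .$$

Evaluating the means, we find

$$\ell=\tfrac12c_1k,\qquad m=-(c_1+2c_3),\qquad K=s,\qquad n=s(k-s)-c_3(c_2+c_3).$$

Take $s=-3\mu$. By (5), $n=s(k-k_0)$ with $k_0=-\frac{25}{27}\mu+O(\mu^2)$. For $2k_0\le k<k_0$ we have $\ell>0$ and $K<0$, and

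$$\kappa=\left(\tfrac6{11}+O(\mu)\right)\left(1-\frac{k_0}{k}\right)$$

takes every value in $(0,\frac14)$.

To first order in $u$, the equilibrium is at $x=u_1$ and $\rho_0=-2u_1/k$. Thus

$$\Gamma=-c_1u_1,\qquad \Sigma=u_2+(s-2n/k)\,u_1,\qquad D=u_3+\mathrm{const}\cdot u_1 .$$

These are independent. By the implicit function theorem, the point $\Gamma=\Sigma=D=0$ persists for small $\varepsilon$, with nearly the same coefficients. This is $\mathbf P_*$.

Since $k,s=O(\mu)$, Lemma 2(ii) places $(\mathbf P_*,x_b)$ within $C\varepsilon$ of the central point as $\varepsilon\to0$, with $C$ independent of $\mu$. By Lemma 2(iii), a change $d\sigma=\varepsilon^2$ therefore produces $du_1=O(1)$ and $du_2=6+O(\mu)$. It also changes the coefficient of $x$ in (13), which does not affect $\Sigma$ at first order. As $s-2n/k=O(\mu)$, we get $d\Sigma=6+O(\mu)>0$. ∎

### 2.2. Indicators of the dynamical regimes

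Let $S_\tau$ be the flow of (1) in $H^1$. The largest Lyapunov exponent of a solution is

$$\lambda_{\max}=\liminf_{\tau\to\infty}\frac1\tau\ln\|\mathrm dS_\tau(\psi_0)\| .$$

We call a compact attracting set a *chaotic attractor* if it has positive topological entropy and every solution in its open basin has $\lambda_{\max}\ge\lambda_0$, for one constant $\lambda_0>0$. A *quasi-periodic attractor* is an attracting two-torus on which the flow is conjugate to a linear flow with incommensurate frequencies.

The analysis will lead to the extended Lorenz model

$$\ddot Y=(R-\kappa Z-Y^2)Y-\kappa\theta\dot Y,\qquad \dot Z=Y^2-Z. \tag{14}$$

Set $\theta_*=8-\frac34\pi^2$. Besides standard bifurcation theory, we use three published results.

**(T1)** *Ovsyannikov and Turaev* [9, Theorem 1 and Section 3.1]. There are points $(R,\theta,\kappa)$ with $\kappa>0$, arbitrarily close to $(1,\theta_*,0)$, at which (14) has a Lorenz attractor. In their notation, $R=\alpha^{-2}$, $\theta=\lambda/\beta$ and $\kappa=\beta/\alpha$.

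This attractor is *pseudohyperbolic* [9, 10]. That is, it has a trapping region whose maximal invariant set has a dominated splitting $E^{ss}\oplus E^{cu}$, where the line $E^{ss}$ is uniformly contracted and areas in the plane $E^{cu}$ are uniformly expanded. These properties persist for every map that is $C^1$-close to the time-one map.

**(T2)** *Crovisier, Yang and Zhang* [13, Theorem F]. Let a $C^1$ diffeomorphism have a compact invariant set with a dominated splitting $E\oplus E'$. For Lebesgue-almost every point attracted to this set, each limit of its empirical measures has entropy at least the mean logarithmic Jacobian along $E'$.

**(T3)** *Arnold and Herman* [14]. Let a family of circle maps tend, smoothly in the point and the parameter, to a family of rotations whose angle has nonzero derivative on a compact parameter interval. Then the relative measure of the parameters with a smooth conjugacy to a Diophantine rotation tends to one.

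## 3. The quasi-periodic route to chaos

**Theorem.** *For every $\Delta>0$ there is a nonempty open set of coefficients $(\nu,\mu,\alpha,\delta,b,\beta,a)$, with $\mu>0$, at each point of which there are thresholds $0<\gamma_0<\gamma_1<\gamma_2<\gamma_3<\gamma_4$ with the following properties.*

*(a) For $\gamma_0<\gamma<\gamma_1$, Eq. (1) has a stable, symmetric, time-periodic pattern. At $\gamma_1$ a supercritical pitchfork bifurcation splits it into two mirror-image periodic patterns, which are stable for $\gamma_1<\gamma<\gamma_2$.*

*(b) At $\gamma_2$ these undergo a supercritical Neimark–Sacker bifurcation. A quasi-periodic attractor exists on a subset of $(\gamma_2,\gamma_3)$ of relative measure greater than $1-\Delta$.*

*(c) A chaotic attractor exists for every $\gamma\in[\gamma_3,\gamma_4]$.*

*(d) The thresholds satisfy*

$$\left|\frac{\gamma_2-\gamma_1}{\gamma_3-\gamma_1}-R_*\right|<\Delta,\qquad R_*=\frac{32-3\pi^2}{6\pi^2-56}\approx0.743 .$$

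*In addition, there is a nonempty open set of straight segments in the eight-dimensional parameter space on which (a)–(d) hold, with $\gamma$ replaced by a linear coordinate along the segment, together with the following.*

*(e) The periodic pattern is born at $\gamma_0$ from a stable stationary pattern, in a supercritical Hopf bifurcation.*

*All these states are spatially nonuniform, and they attract in $H^1(0,\pi)$.*

### 3.1. The route in the extended Lorenz model

**Lemma 4.** *Given $\Delta>0$, there is a nonempty open set of pairs $(\theta,\kappa)$, with $0<\kappa<\frac14$, for which (14) has thresholds $0<R_2<R_3<R_4<2$ such that $|R_2/R_3-R_*|<\Delta$ and:*

*(i) The origin is stable for $R<0$ and has a supercritical pitchfork at $R=0$. The new equilibria are stable up to $R_2$, where they have a nondegenerate supercritical Hopf bifurcation.*

*(ii) On a finite union $I\subset(R_2,R_3)$ of closed intervals, of relative length greater than $1-\Delta$, there is a hyperbolic stable limit cycle whose period has nonzero derivative in $R$.*

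*(iii) There is a pseudohyperbolic Lorenz attractor for $R\in[R_3,R_4]$.*

*Proof.* The statement about the origin is immediate. The other equilibria have $Y^2=Z=R/(1+\kappa)$ and characteristic polynomial

$$(\lambda^2+\kappa\theta\lambda+2Y^2)(\lambda+1)+2\kappa Y^2 .$$

For $0<\theta<1$, the Routh–Hurwitz criterion shows that they are stable up to

$$R_2=\frac{\theta(1+\kappa)(1+\kappa\theta)}{2(1-\theta)},$$

where a complex pair crosses the imaginary axis transversally. As $(\theta,\kappa)\to(\theta_*,0)$, we have $R_2\to R_*$.

For $\kappa=0$, the variable $Y$ is a Duffing oscillator. Its orbits in the well $Y>0$ are dnoidal, with the classical Fourier series

$$Y=\frac{\Omega}{\sqrt2}\Big(1+4\sum_{j\ge1}\frac{z^{j/2}}{1+z^j}\cos j\Omega t\Big),\qquad Y^2=\overline{Y^2}+4\Omega^2\sum_{j\ge1}\frac{jz^{j/2}}{1-z^j}\cos j\Omega t .$$

Here a bar denotes the time mean. The squared nome $z$ increases from 0 at the center to 1 at the homoclinic loop. The identity $R\,\overline Y=\overline{Y^3}$ gives $2R=\Omega^2Q(z)$, where $Q=1+24z+\dots$ is positive and analytic on $[0,1)$.

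Over a compact part of the well, the surface $Z=\int_0^\infty e^{-t'}Y^2(t-t')\,dt'$ is normally attracting, so it persists for small $\kappa$ [15]. On it, the Duffing energy changes at the mean rate

$$\kappa\,\overline{\dot Y^2}\,(\Lambda-\theta)+O(\kappa^2),\qquad \Lambda=\frac{\overline{Y^2\dot Z}}{2\,\overline{\dot Y^2}} .$$

Parseval's identity gives

$$\Lambda(z,R)=\left(\sum_{j\ge1}\frac{j^2z^j}{(1-z^j)^2}\,\frac{2Rj^2}{2Rj^2+Q(z)}\right)\Big/\left(\sum_{j\ge1}\frac{j^2z^j}{(1+z^j)^2}\right). \tag{15}$$

By the implicit function theorem for the return map, a root of $\Lambda=\theta$ with $\partial_z\Lambda<0$ yields a hyperbolic stable cycle for small $\kappa>0$.

At the center of the well, (15) gives

$$\Lambda(0,R)=\frac{2R}{2R+1},\qquad \partial_z\ln\Lambda(0,R)=\frac{16(2R+1)}{8R+1}-\frac{24}{2R+1}.$$

For $\frac12\le R\le1$ the last expression is at most $\frac{32}5-8<0$. The first Lyapunov coefficient at $R_2$ is a positive multiple of $\kappa\,\partial_z\Lambda+O(\kappa^2)$, so it is negative. This proves (i).

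As $z\to1$, the sums in (15) become integrals over the spectrum of the loop. The limit $\Lambda(1,R)$ is strictly increasing in $R$, because all frequencies scale as $\sqrt R$. For $R=1$ the loop is

$$Y=\sqrt2\,\operatorname{sech}t,\qquad Z=4e^{-t}\arctan e^t-\frac4{1+e^{2t}} .$$

On it $\int\dot Y^2dt=\frac43$, $\int Y^4dt=\frac{16}3$ and $\int Y^2Z\,dt=2\pi^2-16$. Hence $\Lambda(1,1)=\theta_*$, in agreement with [9].

By (15), $\partial_R\Lambda>0$, and $\Lambda$ rises from 0 to at least 1 as $R$ runs over $(0,\infty)$. The level set $\Lambda=\theta_*$ is therefore a single analytic curve $R=\mathsf R(z)$, with $\mathsf R(0)=R_*$ and $\mathsf R(z)\to1$ as $z\to1$. The period along this curve is analytic and tends to infinity. Thus both $\mathsf R$ and the period have only countably many critical points.

Consequently, all but countably many $R\in(R_*,1)$ are first attained at a point where $\mathsf R'>0$ and the period has nonzero derivative. At such a point $\partial_z\Lambda<0$. These conditions are open, so they hold on finitely many closed intervals that fill $(R_*,1)$ up to an arbitrarily small length. This gives (ii) whenever $(\theta,\kappa)$ is near $(\theta_*,0)$ and $R_3$ is near 1.

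Finally, (T1) supplies a point $(R_3,\theta,\kappa)$ in this neighborhood with a Lorenz attractor. Its persistence gives (iii) on an open set of $(\theta,\kappa)$. ∎

### 3.2. The route in the generalized PDDNLS equation

*Proof of the theorem.* By Lemmas 3 and 4, we can choose $\mathbf P_*$ and $\theta$ so that $(\theta,\kappa)$ lies in the open set of Lemma 4. Fix a direction in parameter space along which $d\Sigma>0$. By Lemma 3, the direction of increasing $\gamma$ is one.

*Rescaling.* For small $\eta>0$, take the line in this direction through a point, at distance $O(\eta)$ from $\mathbf P_*$, where

$$\Gamma=\eta,\qquad D=\kappa\theta\eta,\qquad \Sigma=0 .$$

On a piece of this line of length $O(\eta^2)$, choose an affine coordinate $R\in[-1,2]$ with $\Sigma=\eta^2R+O(\eta^3)$. Along this piece, $\Gamma$ and $D$ change by $O(\eta^2)$. In (12) substitute

$$\rho=\rho_0+\frac{\eta^2m}{\ell|K|}Z,\qquad \xi=\frac{\eta Y}{\sqrt{|K|}},\qquad \xi_1=\frac{\eta^2Y_1}{\sqrt{|K|}},\qquad t=\eta\tau .$$

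Since $\rho_0=\eta/\ell+O(\eta^2)$, the result is (14), written as a first-order system in $(Y,Y_1,Z)$, together with $d\vartheta/d\tau=\omega+O(\eta)$. The error in (14) is symmetric, periodic in $\vartheta$, and $O(\eta)$ with its derivatives.

Let $\Pi$ be the return map to $\vartheta=0$, and let $N=\lfloor\omega/(2\pi\eta)\rfloor$. As $\eta\to0$, the map $\frac{\omega}{2\pi\eta}(\Pi-\mathrm{id})$ tends to the vector field of (14), and $\Pi^N$ tends to its time-one map. Both limits hold smoothly on compact sets, including derivatives in $R$.

*Periodic patterns.* By the first limit, the equilibria of Lemma 4(i) and their symmetric pitchfork persist as fixed points of $\Pi$, with the same stability. This proves (a).

*Tori.* A pair of multipliers crosses the unit circle transversally near $R_2$. The Hopf frequency of (14) is close to $\sqrt{2R_*}<\pi/2$, so neither $\Pi$ nor $\Pi^N$ has a strong resonance. The first Lyapunov coefficient of $\Pi^N$, and hence that of $\Pi$, is negative by the second limit. So the Neimark–Sacker bifurcation is supercritical [12].

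For $R\in I$, the stable cycle persists as a smooth attracting circle of $\Pi^N$ [15]. By local uniqueness, this circle is also invariant under $\Pi$. On it, $\Pi^N$ tends to a rotation whose angle has nonzero derivative in $R$. By (T3), it is smoothly conjugate to a Diophantine rotation outside a subset of $I$ whose measure tends to zero.

For these values of $R$, the map $\Pi$ commutes with an irrational rotation, so it is itself a rotation, again Diophantine. Solving the cohomological equation for the return time then linearizes the flow on the torus. This proves (b).

*Chaos.* For $R\in[R_3,R_4]$, (T1) shows that $\Pi^N$ has a pseudohyperbolic attracting set. The orbits through this set form a compact attracting set $\mathcal C$ of (1). Areas in $E^{cu}$ are expanded, so $\mathcal C$ has positive entropy by (T2).

The plane $E^{cu}$ and the flow direction span a three-dimensional bundle over $\mathcal C$ in which volumes grow exponentially. This bundle dominates $E^{ss}$. It also dominates the directions normal to the center manifold, because these contract at a rate of order $\mu$ while all tangential rates are $O(\varepsilon)$.

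By compactness of $\mathcal C$, an invariant cone field around this bundle extends to a trapping neighborhood of $\mathcal C$ in $H^1$, with uniform expansion of three-dimensional volumes in the cones. Every solution in the basin enters this neighborhood, and $\mathrm dS_\tau$ is invertible. Hence $\lambda_{\max}$ is at least one third of the volume growth rate for every such solution. This proves (c).

*Thresholds.* The coordinate $R$ is affine along the line, and the bifurcation values tend to $0$ and $R_2$ as $\eta\to0$. This proves (d).

*The primary instability.* The differentials of $\Gamma,\Sigma,D$ are independent, so we may instead choose the direction with $d\Sigma>0$, $d\Gamma>0$ and $dD<0$. Follow the line backward from $R=-1$. Then $\Gamma$ reaches zero within a distance $O(\eta)$, while $\Sigma\le-\eta^2/2$ and $\kappa\theta\eta/2\le D\le C\eta$.

In the symmetric plane, the Hopf theorem with $\ell>0$ gives a stable equilibrium for $\Gamma<0$ and a stable cycle for $\Gamma>0$. For $\Gamma\geq0$, the transverse exponents are the roots of $\lambda^2+D\lambda-\Sigma=0$, up to a high power of $\eta$. Their real parts are at most $-c\eta$ for some $c>0$. So the cycle is stable all the way back to $\Gamma=0$, and the equilibrium is stable just beyond. This proves (e).

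*Openness.* Fix a small $\eta$. The arguments above used only nondegenerate bifurcations, hyperbolicity, and smooth closeness of the rescaled family to (14). They therefore apply to every line close to the chosen one. For lines parallel to the $\gamma$-axis, this gives an open set of the other seven coefficients. All the states lie close to $e^{i\chi}A_0\cos X$, so they are nonuniform. ∎

## 4. Conclusions

We have proved that the generalized PDDNLS equation has a quasi-periodic route to chaos, of the kind inferred from simulations in [4]. The nonlinear forcing lets the standing wave cancel the damping of two spatial modes while all the others remain damped. The amplitude of the wave supplies the first frequency, and the second spatial harmonic supplies the second. Their interaction ends in a Lorenz-type attractor whose chaos survives small changes of all eight parameters.

The theorem has definite limits. Its parameter set is a thin open set near (4), at positive detuning, and it contains neither the coefficients simulated in [4] nor those derived from the sine-Gordon equation. It does not describe the exceptional fraction $\Delta$ of the quasi-periodic range, which includes the final breakup of the tori. By reflection, the tori and the chaotic set also exist on every interval whose length is a multiple of $\pi$, but attraction is proved only on $(0,\pi)$. Whether the entropy grows in proportion to the length of the medium is not addressed here.
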